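\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{times}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[mathscr]{euscript}
\usepackage[round]{natbib}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\Ex}{\mathbf{E}}
\newcommand{\Reals}{\mathbb{R}}
\newcommand{\eF}{\mathscr{F}}
\newcommand{\eG}{\mathscr{G}}
\newcommand{\eP}{\mathscr{P}}
\newcommand{\eR}{\mathscr{R}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\om}{\overline{\mathsf{m}}}
\newcommand{\su}{\mathsf{u}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\dif}{\,\mathrm{d}}
\newcommand{\deq}{\coloneqq}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}

\begin{document}

\title{A Short Proof of the Rate-Distortion Bounds\\ on Expected Soft Maxima of Gaussian Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

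\begin{abstract}
Chu and Raginsky showed that the quenched free energy and the quenched Gibbs average of a centered Gaussian process, maximized over the base measure, are comparable at every temperature to a truncated rate-distortion integral. We give a short, self-contained proof with explicit constants, which treats finite and countable index sets together. Each direction comes from one inequality relating two scales that differ by a factor of two. Apart from basic properties of relative entropy, the only input is the formula for the Gaussian Laplace transform. The argument needs no tensorization, Gaussian comparison, concentration or Sudakov minoration, and it does not assume the majorizing measure theorem. The bounds for stationary processes follow as a corollary.
\end{abstract}

\tableofcontents

\section{Introduction and statement of main results}

Consider a centered Gaussian process $X=(X_t)_{t\in T}$ on a finite or countable set $T$, and suppose that $T$ has finite diameter $\Delta$ in the canonical pseudometric $d(u,v)\deq(\Ex(X_u-X_v)^2)^{1/2}$. By the majorizing measure theorem \citep{Fernique,Talagrand}, the geometry of $(T,d)$ determines the expected supremum of $X$ up to a universal factor. \citet{Liu25} expressed this fact through the rate-distortion functions $R_\mu$ of probability measures $\mu$ on $T$:\footnote{Logarithms are natural, $x\wedge y$ is the minimum of $x$ and $y$, and $x\asymp y$ means that $cy\le x\le Cy$ for constants $c,C>0$, which are universal unless stated otherwise.}
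\begin{align}\label{eq:zero_temp}
\Ex\Big[\sup_{t\in T}X_t\Big]\asymp\sup_{\mu}\int_0^\Delta\sqrt{R_\mu(\epsilon^2)}\dif\epsilon .
\end{align}
\citet{CR} extended \eqref{eq:zero_temp} to positive temperature. In their theorem the supremum of $X$ becomes a \emph{soft maximum} at inverse temperature $\beta$, and the integrand is capped at $\beta\epsilon$. The purpose of this paper is to prove that theorem directly.

\paragraph{Gibbs measures and soft maxima.}
Write $\eP(T)$ for the set of probability measures on $T$. For $\beta>0$, $\mu\in\eP(T)$ and $x\in\Reals^T$, set
\begin{align*}
\Phi_\beta(x;\mu)\deq\frac1\beta\log\sum_{t\in T}\mu(t)e^{\beta x_t}.
\end{align*}
When this is finite, the \emph{Gibbs measure} of $x$ gives mass $\mu(t)e^{\beta(x_t-\Phi_\beta(x;\mu))}$ to $t$. Let $\sm_{\beta,\mu}$ be the Gibbs measure of $X$, and let $\om_{\beta,\mu}\deq\Ex\,\sm_{\beta,\mu}\in\eP(T)$. The two expected soft maxima are the quenched free energy and the quenched Gibbs average,
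\begin{align*}
\eF_\beta(X;\mu)\deq\Ex\,\Phi_\beta(X;\mu),\qquad
\eG_\beta(X;\mu)\deq\Ex\sum_{t\in T}\sm_{\beta,\mu}(t)X_t .
\end{align*}

\paragraph{Information-theoretic quantities.}
We write $P_Y$ for the law of $Y$, $D(\cdot\|\cdot)$ for relative entropy, and $I(Y;Z)\deq D(P_{YZ}\|P_Y\otimes P_Z)$ for mutual information. The rate-distortion function of $\mu\in\eP(T)$ is
\begin{align*}
R_\mu(\epsilon^2)\deq\inf\big\{I(\tau;\tau'):\ P_\tau=\mu,\ \Ex\, d^2(\tau,\tau')\le\epsilon^2\big\},
\end{align*}
where $(\tau,\tau')$ ranges over random elements of $T\times T$. The truncated rate-distortion integral is
\begin{align*}
\eR_\beta(\mu)\deq\int_0^\Delta\Big(\sqrt{R_\mu(\epsilon^2)}\wedge\beta\epsilon\Big)\dif\epsilon .
\end{align*}

\paragraph{Main results: general processes.}
The following statement contains Theorems~3 and~4 of \citet{CR}, which concern finite and countable $T$ respectively.

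\begin{theorem}\label{thm:main}
Let $X$ be a centered Gaussian process on a finite or countable set $T$ with $\Delta<\infty$. For all $\beta>0$ and $\mu\in\eP(T)$,
\begin{align}\label{eq:main}
\frac1{32}\,\eR_\beta(\mu)\le\eF_\beta(X;\mu)\le\eG_\beta(X;\mu)\le48\,\eR_\beta(\om_{\beta,\mu}).
\end{align}
Consequently,
\begin{align}\label{eq:main_sup}
\sup_{\mu\in\eP(T)}\eF_\beta(X;\mu)\asymp\sup_{\mu\in\eP(T)}\eG_\beta(X;\mu)\asymp\sup_{\mu\in\eP(T)}\eR_\beta(\mu).
\end{align}
\end{theorem}

\begin{remark}\label{rmk:pointwise}
The proof also gives $\eG_\beta(X;\mu)\asymp\eR_\beta(\om_{\beta,\mu})$ for every $\mu$. If $\mu$ maximizes $\eF_\beta(X;\cdot)$, then $\om_{\beta,\mu}=\mu$, as Chu and Raginsky observed, so all four quantities in \eqref{eq:main} are comparable. Both assertions are verified in Section~\ref{ssec:proof_main}.
\end{remark}

\paragraph{Main results: stationary processes.}
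The process is called \emph{stationary} if some group acts transitively on $T$ and preserves $d$. Let $B(t,\epsilon)$ be the closed ball with center $t$ and radius $\epsilon$, and let $\sN(S,\epsilon)$ be the least number of such balls, with centers in $T$, that cover $S\subseteq T$. Theorem~\ref{thm:main} implies the other two main results of \citet{CR}, their Theorems~1 and~2.

\begin{theorem}\label{thm:stationary}
If $T$ is finite and $X$ is stationary, then the three quantities in \eqref{eq:main_sup} are comparable, with universal constants, to
\begin{align*}
J_\beta\deq\int_0^\Delta\Big(\sqrt{\log\sN(T,\epsilon)}\wedge\beta\epsilon\Big)\dif\epsilon .
\end{align*}
Suppose also that $\Delta=1$. Fix $r\ge4$ and put $n_k\deq\sN(B(t,r^{-k+1}),r^{-k})$, which does not depend on $t$. Then, with constants depending only on $r$,
\begin{align*}
J_\beta\asymp\sum_{k\ge1}r^{-k}\Big(\sqrt{\log n_k}\wedge\beta r^{-k}\Big).
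\end{align*}
\end{theorem}

\paragraph{The zero-temperature limit.}
We always have $\eF_\beta(X;\mu)\le\Ex\sup_tX_t$. If $\mu$ is uniform on a finite set $S$, then $\eF_\beta(X;\mu)\ge\Ex\max_{t\in S}X_t-\beta^{-1}\log|S|$. Hence $\sup_\mu\eF_\beta(X;\mu)\to\Ex\sup_tX_t$ as $\beta\to\infty$, and \eqref{eq:zero_temp} follows from \eqref{eq:main_sup} by monotone convergence.

\paragraph{Relation to earlier work.}
The proof of \citet{CR} has four stages. It begins with a second-moment estimate for the random energy model. Gaussian comparison and chaining then give the stationary case. The tensorization method of \citet{Liu25} gives general finite $T$, once limiting free energies on type classes are shown to exist and to be continuous. A truncation argument finally gives countable $T$. Closely related bounds for entropic optimal transport were proved by \citet{Liu26}, who applies the majorizing measure theorem to random subsets of type classes. None of these steps is needed here. Nor do we use the convex-order theorem of \citet{vH}, which compares the free energies of two processes; see \citet{ST} for a short proof of that result.

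Our lower bound is modeled on the proofs of \citet{Zadik} and \citet{PZ} for $\beta=\infty$. They write the expected supremum as the area under the error curve of the least-squares estimator in an additive-noise model, and compare this error with the Bayes risk. Zadik bounds the Bayes risk using the I-MMSE formula, while Pathak and Zhivotovskiy use a version of Lemma~\ref{lem:channel} below. We replace least squares by a sample from a Gibbs measure at inverse temperature $\beta$. The area identity then acquires a boundary term. The new observation is that the same information bound controls both the estimation error and this boundary term, and that the boundary term can be absorbed if we stop at signal strength $\beta/8$. This stopping point produces the truncation in $\eR_\beta$.

For the upper bound, we show that doubling the inverse temperature costs at most a multiple of the rate-distortion Lagrangian. Iterating this is a compact form of mutual-information chaining \citep{AAV,ZTL}. The integrated Lagrangian, and the device of resampling an index from its posterior, are taken from \citet{Liu25,Liu26}.

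\paragraph{Organization.}
Section~\ref{sec:prelims} collects standard facts and rewrites $\eR_\beta$ in Lagrangian form. Section~\ref{sec:general} proves the two estimates that make up Theorem~\ref{thm:main}. Section~\ref{sec:stationary} deduces Theorem~\ref{thm:stationary}.

\section{Preliminaries}\label{sec:prelims}

\subsection{Relative entropy and Gibbs measures}

We use the chain rule and the data processing inequality for mutual information, along with two other textbook facts \citep{PW}. The first is the entropy inequality: if $P,Q$ are probability measures and $f$ is nonnegative or $P$-integrable, then
\begin{align}\label{eq:entropy}
\int f\dif P\le D(P\|Q)+\log\int e^f\dif Q .
\end{align}
The second is the following decomposition, valid for any random pair $(\tau,Y)$ and any probability measures $\mu,Q$ on the corresponding spaces:
\begin{align}\label{eq:decomp}
D(P_{\tau Y}\|\mu\otimes Q)=I(\tau;Y)+D(P_\tau\|\mu)+D(P_Y\|Q).
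\end{align}

Since $\Delta<\infty$, the variances of the $X_t$ are bounded, and this settles integrability when $T$ is infinite. First, \eqref{eq:entropy} gives $\Ex|X_\tau|\le I(X;\tau)+\log\sup_t\Ex e^{|X_t|}$, so $X_\tau$ is integrable whenever $I(X;\tau)<\infty$. Next, fix $u$ with $\mu(u)>0$. The sum $\sum_t\mu(t)e^{\beta X_t}$ has finite mean and is at least $\mu(u)e^{\beta X_u}$. Hence $\Phi_\beta(X;\mu)$ is integrable, and
\begin{align*}
\Ex\sum_t\sm_{\beta,\mu}(t)|X_t|\le\frac1{\mu(u)}\sup_t\Ex\big[|X_t|e^{\beta(X_t-X_u)}\big]<\infty .
\end{align*}
Thus $\eF_\beta$ and $\eG_\beta$ are finite. Jensen's inequality gives $\eF_\beta\ge0$.

If $\tau$ has conditional law $\sm_{\beta,\mu}$ given $X$, then $P_\tau=\om_{\beta,\mu}$, and $P_{\tau X}$ has density $e^{\beta(x_t-\Phi_\beta(x;\mu))}$ with respect to $\mu\otimes P_X$. In this case \eqref{eq:decomp} reads
\begin{align}\label{eq:gibbs}
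\beta\big(\eG_\beta(X;\mu)-\eF_\beta(X;\mu)\big)=I(X;\tau)+D(\om_{\beta,\mu}\|\mu).
\end{align}

\subsection{The rate-distortion Lagrangian}

For $\nu\in\eP(T)$ and $s,\beta>0$, define
\begin{align*}
L_\nu(s)\deq\inf_{(\tau,\tau'):\,P_\tau=\nu}\Big\{\frac12\Ex\, d^2(\tau,\tau')+\frac{I(\tau;\tau')}{s^2}\Big\},
\qquad
A_\nu(\beta)\deq\int_0^\beta L_\nu(s)\dif s .
\end{align*}
The function $L_\nu$ is nonincreasing, with values in $[0,\Delta^2/2]$. Therefore
\begin{align}\label{eq:concave}
sL_\nu(s)\le A_\nu(s)\le A_\nu(as)\le aA_\nu(s)\qquad\text{for } s>0,\ a\ge1 .
\end{align}
The next lemma is a truncated version of a comparison used by \citet{Liu25,Liu26}.

\begin{lemma}\label{lem:lagrangian}
For all $\nu\in\eP(T)$ and $\beta>0$, we have $\eR_\beta(\nu)\le A_\nu(\beta)\le3\eR_\beta(\nu)$.
\end{lemma}

\begin{proof}
The function $\epsilon\mapsto R_\nu(\epsilon^2)$ is nonincreasing and vanishes for $\epsilon\ge\Delta$. So for each $s>0$ there is a radius $\rho(s)\in[0,\Delta]$ such that $R_\nu(\epsilon^2)>s^2\epsilon^2$ for $0<\epsilon<\rho(s)$ and $R_\nu(\epsilon^2)\le s^2\epsilon^2$ for $\epsilon>\rho(s)$. By Tonelli's theorem,
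\begin{align*}
\eR_\beta(\nu)=\int_0^\Delta\int_0^\beta\epsilon\,\mathbf 1\{s^2\epsilon^2<R_\nu(\epsilon^2)\}\dif s\dif\epsilon=\int_0^\beta\frac{\rho(s)^2}2\dif s .
\end{align*}
If $\epsilon>\rho(s)$, then $L_\nu(s)\le\epsilon^2/2+R_\nu(\epsilon^2)/s^2\le3\epsilon^2/2$. If $0<\epsilon<\rho(s)$, then every pair with $P_\tau=\nu$ has either $\Ex\, d^2(\tau,\tau')>\epsilon^2$ or $I(\tau;\tau')>s^2\epsilon^2$, so $L_\nu(s)\ge\epsilon^2/2$. Thus $\rho(s)^2/2\le L_\nu(s)\le3\rho(s)^2/2$, and we integrate over $s$.
\end{proof}

\section{The case of general processes}\label{sec:general}

Until Section~\ref{ssec:proof_main}, we fix $\nu\in\eP(T)$ and write $L=L_\nu$ and $A=A_\nu$.

\subsection{The lower estimate}

Let $K(u,t)\deq\Ex[X_uX_t]$. We plant an index $\tau\sim\nu$, independent of $X$, and observe it at signal strength $s>0$ through
\begin{align*}
Y^s_t\deq X_t+sK(\tau,t),\qquad t\in T .
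\end{align*}
The following bound is of the type used by \citet{YB}. Its proof follows \citet{PZ}.

\begin{lemma}\label{lem:channel}
For all $s>0$, we have $I(\tau;Y^s)\le s^2L(s)$.
\end{lemma}

\begin{proof}
Let $Q_u$ be the law of $X+sK(u,\cdot)$ on $\Reals^T$. Comparing Laplace transforms of finite-dimensional marginals shows that $Q_u$ has density $y\mapsto\exp(sy_u-s^2K(u,u)/2)$ with respect to $P_X$. Hence
\begin{align*}
D(Q_u\|Q_v)=s^2\big(K(u,u)-K(u,v)\big)-\frac{s^2}2\big(K(u,u)-K(v,v)\big)=\frac{s^2}2d^2(u,v).
\end{align*}
Take any pair $(\tau,\tau')$ with $P_\tau=\nu$, realized independently of $X$. Use the chain rule, and then apply \eqref{eq:decomp} conditionally on $\tau'$, with reference measure $P_{\tau|\tau'}\otimes Q_{\tau'}$:
\begin{align*}
I(\tau;Y^s)&\le I(\tau;\tau')+I(\tau;Y^s\,|\,\tau')\\
&\le I(\tau;\tau')+\Ex\, D(Q_\tau\|Q_{\tau'})=I(\tau;\tau')+\frac{s^2}2\Ex\, d^2(\tau,\tau').
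\end{align*}
The infimum of the right-hand side is $s^2L(s)$.
\end{proof}

\begin{proposition}\label{prop:lower}
For all $\mu\in\eP(T)$ and $\beta>0$,
\begin{align*}
\eF_\beta(X;\mu)+\frac1\beta D(\nu\|\mu)\ge\frac1{32}A(\beta).
\end{align*}
\end{proposition}

\begin{proof}
We may assume that $D(\nu\|\mu)<\infty$. For $s\ge0$, penalize the distance to the planted index by setting
\begin{align*}
H^s_t\deq X_t-\frac s2d^2(t,\tau),\qquad\psi(s)\deq\Ex\,\Phi_\beta(H^s;\mu).
\end{align*}
Then $\psi(0)=\eF_\beta(X;\mu)$. Expanding the square gives
\begin{align*}
H^s_t=Y^s_t-\frac s2K(t,t)-\frac s2K(\tau,\tau).
\end{align*}
The last term does not depend on $t$, so it cancels in $H^s_t-\Phi_\beta(H^s;\mu)$. Hence there is a deterministic function $f_s$ such that
\begin{align*}
\beta\big(H^s_t-\Phi_\beta(H^s;\mu)\big)=f_s(t,Y^s)\qquad\text{for all }t\in T .
\end{align*}
In other words, the Gibbs measure of $H^s$ equals $\mu(t)e^{f_s(t,Y^s)}$ and depends on $Y^s$ alone. We use this twice, for $s>0$.

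\emph{The slope of $\psi$.} Given $(X,\tau)$, draw $\sigma$ from this Gibbs measure. Since $d$ is bounded, we may differentiate under the sum and the expectation. This shows that $\psi$ is continuously differentiable on $[0,\infty)$, with $\psi'(s)=-\frac12\Ex\, d^2(\tau,\sigma)$. As $\tau\to Y^s\to\sigma$ is a Markov chain, Lemma~\ref{lem:channel} gives $I(\tau;\sigma)\le s^2L(s)$. Using the pair $(\tau,\sigma)$ in the definition of $L(2s)$, we obtain
\begin{align}\label{eq:slope}
L(2s)\le-\psi'(s)+\frac14L(s).
\end{align}

\emph{The value of $\psi$.} The function $e^{f_s}$ has integral $1$ under $\mu\otimes P_{Y^s}$. Also, $H^s_\tau=X_\tau$ has mean zero by independence, so $\Ex f_s(\tau,Y^s)=-\beta\psi(s)$. By \eqref{eq:entropy}, \eqref{eq:decomp} and Lemma~\ref{lem:channel},
\begin{align}\label{eq:value}
-\beta\psi(s)\le I(\tau;Y^s)+D(\nu\|\mu)\le s^2L(s)+D(\nu\|\mu).
\end{align}

Now let $b=\beta/8$. Integrate \eqref{eq:slope} over $(0,b)$ and apply \eqref{eq:value} at $s=b$:
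\begin{align*}
\psi(0)+\frac1\beta D(\nu\|\mu)\ge\frac12A(2b)-\frac14A(b)-\frac18\,bL(b)\ge\frac18A(2b)\ge\frac1{32}A(\beta).
\end{align*}
The last two inequalities follow from \eqref{eq:concave}.
\end{proof}

\subsection{The upper estimate}

We now allow the index to depend on $X$. For $s>0$, define
\begin{align*}
U(s)\deq\sup\Big\{\Ex X_\tau-\frac1sI(X;\tau)\Big\},
\end{align*}
where the supremum is over all couplings of $X$ with an index $\tau\sim\nu$ such that $I(X;\tau)<\infty$. \citet[Theorem~2]{Liu26} obtained a bound of the following form from tensorization.

\begin{proposition}\label{prop:upper}
For all $s>0$, we have $U(s)\le4A(s)$.
\end{proposition}

\begin{proof}
Let $\tau,\sigma$ be random indices with $I(X;\tau,\sigma)<\infty$. Following \citet{RZ} and \citet{XR}, apply \eqref{eq:entropy} to $P=P_{X\tau\sigma}$, $Q=P_X\otimes P_{\tau\sigma}$ and $f(x,u,v)=s(x_u-x_v)-s^2d^2(u,v)/2$. Since $\int e^f\dif Q=1$, we get
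\begin{align}\label{eq:increment}
\Ex X_\tau-\frac1sI(X;\tau,\sigma)\le\Ex X_\sigma+\frac s2\Ex\, d^2(\tau,\sigma).
\end{align}
Taking $\sigma$ constant shows that $U(s)\le s\Delta^2/2$.

Next, take a coupling $(X,\tau)$ as in the definition of $U$, and any kernel $P_{\tau'|\tau}$ from $T$ to $T$. Form the Markov chain $X\to\tau\to\tau'\to\sigma$ whose last step is the posterior kernel, $P_{\sigma|\tau'}=P_{\tau|\tau'}$. Then $\sigma\sim\nu$, and
\begin{align*}
I(X;\tau,\sigma)=I(X;\tau),\qquad I(X;\sigma)\le I(\tau;\tau'),\qquad\Ex\, d^2(\tau,\sigma)\le2\,\Ex\, d^2(\tau,\tau').
\end{align*}
The first two relations follow from data processing. For the third, note that $d$ is a Hilbert space distance and that $\tau,\sigma$ are i.i.d.\ given $\tau'$. Condition on $\tau'$, take it as the origin, and use the identity $\Ex\|\xi-\xi'\|^2=2\Ex\|\xi\|^2-2\|\Ex\xi\|^2$ for bounded i.i.d.\ vectors $\xi,\xi'$.

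By \eqref{eq:increment} and the definition of $U(s/2)$,
\begin{align*}
\Ex X_\tau-\frac1sI(X;\tau)\le\Ex X_\sigma+s\,\Ex\, d^2(\tau,\tau')\le U(s/2)+\frac2sI(\tau;\tau')+s\,\Ex\, d^2(\tau,\tau').
\end{align*}
Optimizing over the kernel and the coupling, and using the monotonicity of $L$, we obtain
\begin{align*}
U(s)\le U(s/2)+2sL(s)\le U(s/2)+4\big(A(s)-A(s/2)\big).
\end{align*}
Iteration gives $U(s)\le U(2^{-k}s)+4A(s)\le2^{-k-1}s\Delta^2+4A(s)$ for every $k\ge1$. Let $k\to\infty$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:main}}\label{ssec:proof_main}

The first inequality in \eqref{eq:main} follows from Proposition~\ref{prop:lower} with $\nu=\mu$ and Lemma~\ref{lem:lagrangian}. The second follows from \eqref{eq:gibbs}.

For the third, let $\tau$ have conditional law $\sm_{\beta,\mu}$ given $X$, and take $\nu=\om_{\beta,\mu}$. Then $\Ex X_\tau=\eG_\beta(X;\mu)$. Since $\eF_\beta\ge0$, identity \eqref{eq:gibbs} gives $I(X;\tau)\le\beta\eG_\beta(X;\mu)$. By Proposition~\ref{prop:upper}, \eqref{eq:concave} and Lemma~\ref{lem:lagrangian},
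\begin{align*}
\frac12\eG_\beta(X;\mu)\le\Ex X_\tau-\frac1{2\beta}I(X;\tau)\le4A_\nu(2\beta)\le8A_\nu(\beta)\le24\,\eR_\beta(\nu).
\end{align*}
This proves \eqref{eq:main}, and taking suprema over $\mu$ gives \eqref{eq:main_sup}. \qed

\medskip
To verify Remark~\ref{rmk:pointwise}, keep the same $\tau$ and $\nu$. By \eqref{eq:gibbs}, Proposition~\ref{prop:lower} and Lemma~\ref{lem:lagrangian},
\begin{align*}
\eG_\beta(X;\mu)\ge\eF_\beta(X;\mu)+\frac1\beta D(\nu\|\mu)\ge\frac1{32}\eR_\beta(\nu),
\end{align*}
which together with \eqref{eq:main} proves the first assertion. Next, apply \eqref{eq:entropy} to $P=P_{\tau X}$, $Q=\nu\otimes P_X$ and $f(t,x)=\beta(x_t-\Phi_\beta(x;\nu))$. With \eqref{eq:gibbs}, this gives
\begin{align*}
\eF_\beta(X;\nu)\ge\eG_\beta(X;\mu)-\frac1\beta I(X;\tau)=\eF_\beta(X;\mu)+\frac1\beta D(\nu\|\mu).
\end{align*}
If $\mu$ is a maximizer, it follows that $\nu=\mu$.

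\section{The case of stationary processes}\label{sec:stationary}

\subsection{Rate-distortion and covering numbers}

For a stationary process, a Fano-type argument shows that the uniform measure $\su$ on $T$ has essentially the largest rate-distortion function.

\begin{lemma}\label{lem:cover}
Let $T$ be finite and $X$ stationary. For all $\epsilon>0$ and $\mu\in\eP(T)$,
\begin{align*}
R_\mu(\epsilon^2)\le\log\sN(T,\epsilon)\qquad\text{and}\qquad R_{\su}(\epsilon^2)\ge\frac1{12}\log\sN(T,4\epsilon).
\end{align*}
\end{lemma}

\begin{proof}
For the first bound, let $\tau'$ be a center nearest to $\tau$ in a smallest $\epsilon$-cover. Then $d(\tau,\tau')\le\epsilon$, and $\tau'$ takes at most $\sN(T,\epsilon)$ values.

For the second, put $n=\sN(T,4\epsilon)$. By stationarity, all balls of radius $2\epsilon$ have the same $\su$-measure $p$. A maximal set of points with pairwise distances greater than $4\epsilon$ has at least $n$ elements, and the $2\epsilon$-balls around them are disjoint. Thus $p\le1/n$.

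Suppose that $\tau\sim\su$ and $\Ex\, d^2(\tau,\tau')\le\epsilon^2$. The set $E=\{(u,v):d(u,v)\le2\epsilon\}$ has probability at least $3/4$ under $P_{\tau\tau'}$ by Markov's inequality, and probability $p$ under $\su\otimes P_{\tau'}$. Applying \eqref{eq:entropy} to $f=(\log n)\mathbf 1_E$ yields
\begin{align*}
I(\tau;\tau')\ge\frac34\log n-\log\Big(2-\frac1n\Big)\ge\frac1{12}\log n,
\end{align*}
because $(2-1/n)^3\le n^2$ for every integer $n\ge1$.
\end{proof}

\subsection{The proof of Theorem~\ref{thm:stationary}}

Lemma~\ref{lem:cover} and a change of variables give $J_\beta/16\le\eR_\beta(\su)\le\sup_\mu\eR_\beta(\mu)\le J_\beta$. The first claim now follows from Theorem~\ref{thm:main}.

The second claim is the usual comparison of local and global covering numbers, which we carry out as in \citet{CR}. Let $\Delta=1$ and $N_k\deq\sN(T,r^{-k})$, and set
\begin{align*}
a_k\deq r^{-k}\big(\sqrt{\log N_k}\wedge\beta r^{-k}\big)\quad(k\ge0),\qquad
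a'_k\deq r^{-k}\big(\sqrt{\log n_k}\wedge\beta r^{-k}\big)\quad(k\ge1).
\end{align*}
Note that $a_0=0$ and $\sum_ka_k<\infty$. For $k\ge1$, the interval $[r^{-k},r^{-k+1}]$ contributes at most $r^2a_k$ to $J_\beta$, and the interval $[r^{-k-1},r^{-k}]$ contributes at least $a_k/(2r)$. Hence
\begin{align*}
\frac1{2r}\sum_{k\ge1}a_k\le J_\beta\le r^2\sum_{k\ge1}a_k .
\end{align*}
Finally, $n_k\le N_k\le N_{k-1}n_k$. Since $x\mapsto\sqrt x\wedge c$ is nondecreasing and subadditive for each $c\ge0$, it follows that $a'_k\le a_k\le a'_k+a_{k-1}/r$. Summing over $k$ gives
\begin{align*}
\sum_{k\ge1}a'_k\le\sum_{k\ge1}a_k\le\frac r{r-1}\sum_{k\ge1}a'_k ,
\end{align*}
and the second claim follows. \qed

\begin{thebibliography}{15}

\bibitem[Asadi et~al.(2018)]{AAV}
Amir~R. Asadi, Emmanuel Abbe, and Sergio Verd\'u.
\newblock Chaining mutual information and tightening generalization bounds, 2018.
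\newblock arXiv:1806.03803.

\bibitem[Chu and Raginsky(2026)]{CR}
Yifeng Chu and Maxim Raginsky.
\newblock Upper and lower bounds on expected soft maxima of Gaussian processes, 2026.
\newblock arXiv:2606.22611.

\bibitem[Fernique(1975)]{Fernique}
Xavier Fernique.
\newblock R\'egularit\'e des trajectoires des fonctions al\'eatoires gaussiennes.
\newblock In \emph{\'Ecole d'\'Et\'e de Probabilit\'es de Saint-Flour IV--1974}, pages 1--96. Springer, 1975.

\bibitem[Liu(2025)]{Liu25}
Jingbo Liu.
\newblock Simple and sharp generalization bounds via lifting, 2025.
\newblock arXiv:2508.18682.

\bibitem[Liu(2026)]{Liu26}
Jingbo Liu.
\newblock Two-sided bounds for entropic optimal transport via a rate-distortion integral, 2026.
\newblock arXiv:2604.14061.

\bibitem[Pathak and Zhivotovskiy(2026)]{PZ}
Reese Pathak and Nikita Zhivotovskiy.
\newblock A remark on the majorizing measures theorem for general processes, 2026.
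\newblock arXiv:2606.03973.

\bibitem[Polyanskiy and Wu(2024)]{PW}
Yury Polyanskiy and Yihong Wu.
\newblock \emph{Information Theory: From Coding to Learning}.
\newblock Cambridge University Press, 2024.

\bibitem[Russo and Zou(2016)]{RZ}
Daniel Russo and James Zou.
\newblock Controlling bias in adaptive data analysis using information theory.
\newblock In \emph{Proceedings of the 19th International Conference on Artificial Intelligence and Statistics}, pages 1232--1240, 2016.

\bibitem[Song and Talagrand(2026)]{ST}
Antoine Song and Michel Talagrand.
\newblock A very short proof of the subgaussian convex-order comparison theorem, 2026.
\newblock arXiv:2610.07876.

\bibitem[Talagrand(1987)]{Talagrand}
Michel Talagrand.
\newblock Regularity of Gaussian processes.
\newblock \emph{Acta Mathematica}, 159:99--149, 1987.

\bibitem[van Handel(2025)]{vH}
Ramon van Handel.
\newblock On the subgaussian comparison theorem, 2025.
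\newblock arXiv:2512.18588.

\bibitem[Xu and Raginsky(2017)]{XR}
Aolin Xu and Maxim Raginsky.
\newblock Information-theoretic analysis of generalization capability of learning algorithms.
\newblock In \emph{Advances in Neural Information Processing Systems}, volume~30, 2017.

\bibitem[Yang and Barron(1999)]{YB}
Yuhong Yang and Andrew Barron.
\newblock Information-theoretic determination of minimax rates of convergence.
\newblock \emph{The Annals of Statistics}, 27(5):1564--1599, 1999.

\bibitem[Zadik(2026)]{Zadik}
Ilias Zadik.
\newblock A Bayesian proof and interpretation of Talagrand's majorizing measure theorem, 2026.
\newblock arXiv:2605.30321.

\bibitem[Zhou et~al.(2022)]{ZTL}
Ruida Zhou, Chao Tian, and Tie Liu.
\newblock Stochastic chaining and strengthened information-theoretic generalization bounds, 2022.
\newblock arXiv:2201.12192.

\end{thebibliography}
\end{document}
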